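\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\init}{\square}
\newcommand{\sits}{\Omega^\lozenge}
\newcommand{\up}[1]{{{\uparrow}#1}}
\newcommand{\ind}[1]{I_{\up{#1}}}
\newcommand{\wmoves}{\mathbf{W}}
\newcommand{\smoves}{\mathbf{S}}
\newcommand{\strat}{\mathcal{P}}
\newcommand{\cptl}{\mathcal{K}}
\newcommand{\selec}{\mathcal{S}}
\newcommand{\gain}{\mathcal{G}}
\newcommand{\des}{\mathcal{R}}
\newcommand{\other}{\mathcal{D}}
\newcommand{\natex}{\mathcal{E}}
\newcommand{\lprice}{\underline{\mathbb{E}}}
\newcommand{\lpr}{\underline{P}}
\newcommand{\set}[2]{\left\{#1\colon#2\right\}}

\begin{document}
\title[A short proof of the Matching Theorem]{Imprecise probability trees: A short proof of the Matching Theorem}
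\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cooman and Hermans's Matching Theorem identifies the lower prices of Shafer and Vovk's coherent probability protocols with the conditional lower previsions that Walley's natural extension produces in an event tree. We give a short, self-contained proof of this theorem, and of the Marginal Extension Theorem on which it rests. It needs a single lemma, in which Reality makes Forecaster gain whenever he can, and heads for a given situation whenever he cannot. As in the original, move spaces may be infinite and gambles unbounded. The depth of the tree no longer has to be bounded: it is enough that every play ends.
\end{abstract}

\maketitle

\section{Introduction}
Lower and upper probabilities can be reached by more than one route. For Glenn Shafer and Vladimir Vovk \cite{shafer2001}, they are prices at which a player can hedge in a game. For Peter Walley \cite{walley1991}, who builds on work by Peter Williams \cite{williams2007}, they summarise which bets a subject is committed to. Gert de Cooman and Filip Hermans \cite{cooman2008} showed that on an event tree of bounded depth, the two routes lead to the same functionals. This is their \emph{Matching Theorem}. It depends on their \emph{Marginal Extension Theorem}, which says that the behavioural model exists and describes its conditionals.\footnote{These are Theorems~6 and~3 in \cite{cooman2008}. We use the numbering of the arXiv version throughout.}

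Our aim is to give a simpler proof of both results. We recall the two approaches in Sections~\ref{sec:game} and~\ref{sec:walley}, state the theorems in Section~\ref{sec:matching}, and compare the old and new arguments in Section~\ref{sec:interpretation}. The proofs are in the Appendix. They take about a page, and use no result from the literature.

Why is there anything to prove, when both constructions add up local bets along the tree? The price in a situation $t$ involves only bets made from $t$ onwards. The prevision conditional on $t$ comes from a global model, where bets can be made anywhere. So it has to be shown that the bets made elsewhere are of no help. In \cite{cooman2008} this is the outcome of three lemmas, and it is deduced from the consistency of the global model. We prove it directly, by letting Reality follow one well-chosen path. Consistency then turns out to be the special case where $t$ is a leaf.

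The proof in \cite{cooman2008} is the only earlier one we know of at this level of generality. Later studies of submartingales in such trees \cite{cooman2016}, and of the agreement between game-theoretic and other global models \cite{tjoens2021a,tjoens2021b}, allow an infinite horizon but assume finite move spaces. Marginal extension goes back to Walley \cite[Theorem~6.7.2]{walley1991}, and was developed further for bounded gambles in \cite{miranda2007,miranda2012}.

\section{The game-theoretic approach of Shafer and Vovk}\label{sec:game}
Our definitions are those of \cite{cooman2008}, in a lighter notation and with a weaker assumption on the tree.

\subsection{The event tree}
A player called Reality makes a succession of moves. The finite sequences of moves he can make are the \emph{situations}. They form a set $\sits$ that contains the empty sequence $\init$ and is closed under taking initial segments. We write $\lvert s\rvert$ for the length of $s$. If $s$ is an initial segment of $t$, we write $s\sqsubseteq t$ and say that $t$ \emph{follows} $s$. If moreover $s\neq t$, we write $s\sqsubset t$, and $t(s)$ is then the move that leads from $s$ towards $t$.

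Reality's \emph{move space} in $s$ is $\wmoves_s:=\set{w}{sw\in\sits}$, and it may have any cardinality. A situation without moves is called \emph{terminal}, or a \emph{path}. The set of paths is $\Omega$, the set of paths that follow (or \emph{go through}) $t$ is $\up{t}$, and $\ind{t}$ is its indicator. A \emph{cut} is a set $U$ of situations such that each path goes through exactly one element of $U$.

We assume throughout that \emph{every play ends}: Reality cannot make an infinite sequence of moves. This is certainly so if the lengths $\lvert s\rvert$ are bounded, as they are in \cite{cooman2008}. It implies that every situation lies on some path, and therefore follows at most one element of a given cut. It also justifies \emph{backwards induction}: a property holds in all situations if it holds in the terminal ones, and holds in a non-terminal $t$ whenever it holds in all $tw$, $w\in\wmoves_t$. Otherwise, Reality could keep moving forever through situations where it fails.

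\subsection{Protocols and lower prices}
A second player, Sceptic, bets on Reality's moves. A \emph{coherent probability protocol} provides him, in each non-terminal $s$, with a move space $\smoves_s$ and a gain function $\lambda_s\colon\smoves_s\times\wmoves_s\to\mathbb{R}$ such that:
\begin{enumerate}
\item[P1.] $\smoves_s$ is a convex cone: a non-empty subset of a linear space that is closed under linear combinations with non-negative coefficients;
\item[P2.] the map $\sigma\mapsto\lambda_s(\sigma,\cdot)$ preserves such combinations;
\item[C.] for every $\sigma\in\smoves_s$, some $w\in\wmoves_s$ has $\lambda_s(\sigma,w)\leq0$.
\end{enumerate}
In particular, $0\in\smoves_s$ and $\lambda_s(0,\cdot)=0$. A \emph{strategy} $\strat$ picks a move $\strat(s)\in\smoves_s$ in each non-terminal $s$. From $t$ onwards, it earns Sceptic
\begin{equation*}
  \cptl^\strat_t(\omega):=\sum_{t\sqsubseteq s\sqsubset\omega}\lambda_s(\strat(s),\omega(s))
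\end{equation*}
on the path $\omega$. The \emph{lower price} in $t$ of a real function $f$ on $\up{t}$ is the extended real number
\begin{equation}\label{eq:price}
  \lprice_t(f):=\sup\set{\alpha\in\mathbb{R}}{\text{$\alpha-\cptl^\strat_t\leq f$ on $\up{t}$ for some strategy $\strat$}},
\end{equation}
and its upper price is $-\lprice_t(-f)$.

\section{The behavioural approach of Walley}\label{sec:walley}
A \emph{gamble} on a non-empty set is any real function on it, bounded or not. A subject's beliefs are modelled by the set $\other$ of gambles she accepts. This set is \emph{coherent} when:
\begin{enumerate}
\item[D1.] no $f\in\other$ satisfies both $f\leq0$ and $f\neq0$;
\item[D2.] $\other$ contains every $f\geq0$;
\item[D3.] $\other$ is closed under addition;
\item[D4.] $\other$ is closed under multiplication by non-negative reals.
\end{enumerate}
We shall use D1 in the following form: \emph{an accepted gamble is either identically zero, or strictly positive somewhere}. By D2 and D3, a gamble that dominates an accepted one is accepted too.

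For gambles on $\Omega$ there is one more requirement, called \emph{cut conglomerability}:
\begin{enumerate}
\item[D5'.] if $U$ is a cut and $\ind{u}f\in\other$ for all $u\in U$, then $f\in\other$.
\end{enumerate}
A product such as $\ind{u}f$ is understood to be zero outside $\up{u}$, even when $f$ is only defined on $\up{u}$.

\section{Matching the two approaches}\label{sec:matching}
\subsection{Local models and selections}
A third player, Forecaster, specifies an \emph{immediate prediction model}: a coherent set $\des_s$ of gambles on $\wmoves_s$ for each non-terminal $s$. We regard $h\in\des_s$ also as the function $\omega\mapsto h(\omega(s))$ on $\up{s}$, so her commitments make up the set
\begin{equation*}
  \des:=\set{\ind{s}h}{\text{$s$ non-terminal and $h\in\des_s$}}
\end{equation*}
of gambles on $\Omega$. A \emph{selection} $\selec$ picks a gamble $\selec(s)\in\des_s$ in each non-terminal $s$.\footnote{The $t$-selections and $t$-strategies of \cite{cooman2008} are defined only from $t$ onwards. They can be extended by zero, so we have no need to distinguish them.} For any situations $t$ and $u$, Forecaster's gain from $t$ to $u$ is
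\begin{equation*}
  \gain^\selec_t(u):=\sum_{t\sqsubseteq s\sqsubset u}\selec(s)(u(s)).
\end{equation*}
When written without an argument, $\gain^\selec_t$ stands for the restriction of this function to $\Omega$. Empty sums are zero, so this gamble vanishes outside $\up{t}$, and everywhere if $t$ is terminal.

\subsection{The global model}
What do the local commitments imply for gambles on $\Omega$?

\begin{theorem}[Marginal Extension Theorem]\label{theo:natex}
For any immediate prediction model,
\begin{equation*}
  \natex:=\set{g}{\text{$g\geq\gain^\selec_\init$ for some selection $\selec$}}
\end{equation*}
is the smallest set of gambles on $\Omega$ that includes $\des$ and satisfies D1--D4 and D5'. For every situation $t$ and every real function $g$ on $\up{t}$,
\begin{equation}\label{eq:local}
  \ind{t}g\in\natex
  \quad\Leftrightarrow\quad
  \text{$g\geq\gain^\selec_t$ on $\up{t}$ for some selection $\selec$}.
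\end{equation}
\end{theorem}
\noindent
The set $\natex$ is called the \emph{natural extension} of $\des$. Forecaster's \emph{predictive lower prevision} for a real function $f$ on $\up{t}$ is defined by
\begin{equation*}
  \lpr(f\vert t):=\sup\set{\alpha\in\mathbb{R}}{\ind{t}(f-\alpha)\in\natex},
\end{equation*}
and her upper prevision is $-\lpr(-f\vert t)$. By~\eqref{eq:local},
\begin{equation}\label{eq:prevision}
  \lpr(f\vert t)=\sup\set{\alpha\in\mathbb{R}}{\text{$\alpha+\gain^\selec_t\leq f$ on $\up{t}$ for some selection $\selec$}}.
\end{equation}

\subsection{The correspondence}
A protocol and a model on the same tree \emph{match} if $\lprice_t(f)=\lpr(f\vert t)$ for all non-terminal $t$ and all real functions $f$ on $\up{t}$, infinite values of the two sides included. The upper prices and upper previsions then agree as well.

\begin{theorem}[Matching Theorem]\label{theo:matching}
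Every immediate prediction model is matched by some coherent probability protocol, and every coherent probability protocol is matched by some immediate prediction model.
\end{theorem}
\noindent
In view of Eqs.~\eqref{eq:price} and~\eqref{eq:prevision}, the idea is to let Sceptic win what Forecaster loses. This needs a small correction when we start from a protocol, because C is weaker than D1.

\begin{example}
Let Reality make a single move, $a$ or $b$, and let $\smoves_\init=[0,\infty)$ and $\lambda_\init(\sigma,\cdot)=\sigma I_{\{b\}}$. This protocol is coherent, and $\lprice_\init(f)=f(a)$. Axiom D1 forbids Forecaster to accept $-I_{\{b\}}$, but she may accept $\delta-\sigma I_{\{b\}}$ for every fee $\delta>0$. This leads to $\des_\init=\set{h}{\text{$h\geq0$ or $h(a)>0$}}$, for which $\lpr(f\vert\init)=f(a)$ too. $\blacklozenge$
\end{example}

\section{Interpretation of the argument}\label{sec:interpretation}
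The proof turns on one fact, Lemma~\ref{lem:greedy} in the Appendix: \emph{if Forecaster makes no profit on any path that avoids $t$, then she arrives in $t$ without a loss}. To see why, let Reality choose a move that strictly increases her gain whenever there is one. When there is none, D1 says that she isn't betting at all, so he can move towards $t$ at no cost to her. He then either takes her to $t$ without a loss, or takes her elsewhere with a profit; see Fig.~\ref{fig:greedy}.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=22mm,y=8mm,sit/.style={circle,draw,inner sep=0pt,minimum size=6.5mm}]
    \node[sit,label=below:{$\init$}] (r) at (0,0) {$0$};
    \node[sit,label=right:{$v$}] (v) at (1,1.2) {$0$};
    \node[sit] (s) at (1,-0.6) {$0$};
    \node[sit] (y) at (2,0.6) {$1$};
    \node[sit,label=below:{$t$}] (t) at (2,-1.8) {$-1$};
    \node[sit,label=right:{$\omega$}] (o) at (3,1.2) {$3$};
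    \node[sit] (p) at (3,0) {$-2$};
    \node[sit] (q) at (3,-1.2) {$0$};
    \node[sit] (z) at (3,-2.4) {$-2$};
    \draw (r)--(v) (s)--(t) (y)--(p) (t)--(q) (t)--(z);
    \draw[very thick,->] (r)--(s);
    \draw[very thick,->] (s)--(y);
    \draw[very thick,->] (y)--(o);
  \end{tikzpicture}
  \caption{Values of $\gain^\selec_\init$, with Reality's path in bold. The loss in $t$ forces a profit on a path $\omega$ that avoids $t$. Had Reality broken the initial tie the other way, he would have ended in $v$ and found no profit.}
  \label{fig:greedy}
\end{figure}

How does this compare with the original proof? De Cooman and Hermans first establish D1 for $\natex$, by constructing a path from a minimal situation whose selected gamble is not non-negative. They transfer this conclusion to gains stopped at a cut, by means of called-off selections \cite[Lemma~12]{cooman2008}. They also decompose gains along an arbitrary cut \cite[Lemma~11]{cooman2008}, and combine the two results to obtain~\eqref{eq:local} for non-terminal $t$ \cite[Lemma~13]{cooman2008}. Their check of D5' then treats terminal and non-terminal situations separately. Here, the rule for breaking ties gives~\eqref{eq:local} and D1 in one step. The stopped processes, the called-off selections, the decomposition lemma and the case distinction all drop out. For the Matching Theorem, one comparison of Eqs.~\eqref{eq:price} and~\eqref{eq:prevision} serves both directions, so we can also do without the auxiliary previsions for incoherent local cones in \cite[Lemma~14]{cooman2008}.

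Several ingredients are not ours. The formula for $\natex$, the pasting together of selections, the two translations between protocols and models, and the use of small summable fees all come from \cite{cooman2008}. Charging a fee amounts to passing to Walley's strictly desirable gambles \cite[Section~3.7]{walley1991}. Letting Reality choose a path along which a capital process is monotone is a standard game-theoretic device \cite{shafer2001}; versions of it appear in \cite[Lemma~12]{cooman2008} and \cite[Lemma~1]{cooman2016}. What we add is the steering of this path towards $t$, and the shorter deduction that it allows.

\section{Concluding remarks}
The bound on the depth of the tree serves two purposes in \cite{cooman2008}, apart from making plays end: to assemble $\gain^\selec_\init$ from finitely many cuts, and to keep the total fee small. We use backwards induction for the first, and geometrically decreasing fees for the second. Both theorems therefore cover, for instance, the game where Reality announces a natural number $n$ and then flips $n$ coins. We claim nothing about games with infinite plays, for which we refer to \cite[Section~9]{cooman2008} and \cite{tjoens2021a}.

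\appendix
\section{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{theo:natex}]
We begin with the implication `$\Rightarrow$' in~\eqref{eq:local}. Suppose $\ind{t}g\geq\gain^\selec_\init$. Then $\gain^\selec_\init\leq0$ outside $\up{t}$, so $\gain^\selec_\init(t)\geq0$ by Lemma~\ref{lem:greedy} below, and
\begin{equation*}
  g\geq\gain^\selec_\init=\gain^\selec_\init(t)+\gain^\selec_t\geq\gain^\selec_t
  \quad\text{on $\up{t}$}.
\end{equation*}

Next, we check that $\natex$ has the required properties. Selecting $h\in\des_s$ in $s$ and zero elsewhere shows that $\des\subseteq\natex$. Axioms D2--D4 hold because the selections form a convex cone, and $\gain^\selec_\init$ is linear in $\selec$. For D1, if $0\geq g\geq\gain^\selec_\init$, then Lemma~\ref{lem:greedy} applies with $t=\omega$ for every path $\omega$. It gives $g(\omega)\geq\gain^\selec_\init(\omega)\geq0$, so $g=0$. For D5', let $\ind{u}g\in\natex$ for all $u$ in a cut $U$. By `$\Rightarrow$', there are selections $\selec_u$ with $g\geq\gain^{\selec_u}_u$ on $\up{u}$. Let $\selec$ agree with $\selec_u$ from each $u\in U$ onwards, and be zero elsewhere. Then $\gain^\selec_\init=\gain^{\selec_u}_u\leq g$ on each $\up{u}$, so $g\in\natex$.

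Finally, let $\other$ be any set that includes $\des$ and satisfies D1--D4 and D5', and let $\selec$ be any selection. We show by backwards induction that $\gain^\selec_t\in\other$ for all $t$. For terminal $t$, this gamble is zero. For non-terminal $t$,
\begin{equation*}
  \gain^\selec_t=\ind{t}\selec(t)+\sum_{w\in\wmoves_t}\gain^\selec_{tw}.
\end{equation*}
The first term is in $\des$. Each $\gain^\selec_{tw}$ vanishes outside $\up{(tw)}$ and is in $\other$ by hypothesis. So their sum is in $\other$, by D5' for the cut $\set{tw}{w\in\wmoves_t}\cup(\Omega\setminus\up{t})$, and D3 completes the induction. Hence $\other$ contains every gamble that dominates some $\gain^\selec_t$. Taking $t=\init$ gives $\natex\subseteq\other$. Taking $\other=\natex$ gives `$\Leftarrow$' in~\eqref{eq:local}, because $g\geq\gain^\selec_t$ on $\up{t}$ means that $\ind{t}g\geq\gain^\selec_t$.
\end{proof}

\begin{lemma}\label{lem:greedy}
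Let $\selec$ be a selection and $t$ any situation. If $\gain^\selec_\init(\omega)\leq0$ for all paths $\omega\notin\up{t}$, then $\gain^\selec_\init(t)\geq0$.
\end{lemma}

\begin{proof}
Let Reality start in $\init$, and play as follows in each non-terminal $s$ that he reaches. If $\selec(s)\neq0$, he chooses a move $w$ with $\selec(s)(w)>0$, which exists by D1 for $\des_s$. If $\selec(s)=0$, he moves towards $t$ when $s\sqsubset t$, and arbitrarily otherwise. Along the resulting path $\omega$, the gain $\gain^\selec_\init(\cdot)$ starts at zero and never decreases. Reality can only turn away from $t$ by a move that strictly increases it, so $\omega\notin\up{t}$ would imply $\gain^\selec_\init(\omega)>0$, contrary to the assumption. Hence $\omega$ goes through $t$, and $\gain^\selec_\init(t)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:matching}]
A protocol and a model match as soon as, in each non-terminal $s$:
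\begin{enumerate}
\item[(i)] every $h\in\des_s$ dominates $-\lambda_s(\sigma,\cdot)$ for some $\sigma\in\smoves_s$; and
\item[(ii)] $\delta-\lambda_s(\sigma,\cdot)\in\des_s$ for all $\sigma\in\smoves_s$ and $\delta>0$.
\end{enumerate}
Indeed, (i) provides for each selection $\selec$ a strategy $\strat$ with $-\cptl^\strat_t\leq\gain^\selec_t$. So any $\alpha$ that qualifies in Eq.~\eqref{eq:prevision} also qualifies in Eq.~\eqref{eq:price}. And (ii) provides for each strategy $\strat$ and each $\epsilon>0$ the selection $\selec(s):=\epsilon2^{-\lvert s\rvert-1}-\lambda_s(\strat(s),\cdot)$, with $\gain^\selec_t\leq\epsilon-\cptl^\strat_t$. So if $\alpha$ qualifies in Eq.~\eqref{eq:price}, then every $\alpha-\epsilon$ qualifies in Eq.~\eqref{eq:prevision}. The two suprema are therefore equal, whether finite or not.

Given a model, let $\smoves_s:=\des_s$ and $\lambda_s(h,\cdot):=-h$. Then P2 and (i) are trivial, P1 and (ii) follow from D2--D4, and C follows from D1.

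Given a protocol, let
\begin{equation*}
  \des_s:=\set{h}{\text{$h\geq0$, or $h\geq\delta-\lambda_s(\sigma,\cdot)$ for some $\sigma\in\smoves_s$ and $\delta>0$}}.
\end{equation*}
Then D2, (i) and (ii) hold by construction [in (i), take $\sigma=0$ if $h\geq0$], and D3 and D4 follow from P1 and P2. Finally, C shows that a gamble of the second kind is at least $\delta>0$ somewhere, which gives D1.
\end{proof}

\end{document}
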